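\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\N}{\mathbb N_0}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\numberwithin{equation}{section}
\title[Fibonacci growth in every genus]{Fibonacci growth in every genus for affine semigroups of large rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
For a positive affine semigroup $M$, let $n_g(M)$ count the submonoids
whose complement in $M$ has $g$ elements. We prove Bras-Amor\'os's
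Fibonacci inequality $n_{g+1}(M)\ge n_g(M)+n_{g-1}(M)$ for every
$g\ge1$ and every $M$ of rank at least $28$. Strict monotonicity holds
from rank $16$ on. In these dimensions the results cover generalized
numerical semigroups and $\mathcal C$-semigroups in arbitrary pointed
rational cones. They follow from an expansion inequality for arbitrary
families of submonoids, which also yields an injection between
successive genera that deletes a single minimal generator. In rank $d$
the expansion factor is at least $(1-o(1))d/(4\log d)$, and no factor
above $d$ is possible. In every rank, including rank one, it is at least
$1/13$. The proof uses no machine computation. It does not settle the
Fibonacci inequality for numerical semigroups.
\end{abstract}
\maketitle

\section{Introduction}

A positive affine semigroup is a nonzero finitely generated submonoid
$M$ of a lattice $\mathbb Z^N$ with $M\cap(-M)=\{0\}$. Its rank is the
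dimension of its linear span. The genus of a submonoid $S\subseteq M$ is
$|M\setminus S|$. Put
\[
 \cS_g(M)=\{S\subseteq M\text{ a submonoid}:|M\setminus S|=g\},
 \qquad n_g(M)=|\cS_g(M)|.
\]
For $M=\N$ these are the numerical semigroups of genus $g$, and
Bras-Amor\'os conjectured that each term of the sequence is at least the
sum of the previous two~\cite{Bras}. For $M=\N^d$ they are the
generalized numerical semigroups of Failla, Peterson and
Utano~\cite{FPU}. When $M$ consists of the lattice points of a cone
$\mathcal C$, they are the $\mathcal C$-semigroups of~\cite{GMV}.

\begin{theorem}\label{thm:main}
Let $M$ be a positive affine semigroup of rank $d$.
\begin{enumerate}
\item If $d\ge28$, then $n_{g+1}(M)>n_g(M)+n_{g-1}(M)$ for every $g\ge1$.
\item If $d\ge16$, then $n_{g+1}(M)>n_g(M)$ for every $g\ge0$.
\end{enumerate}
\end{theorem}

There is no lower bound on the genus, and $M$ need not be normal or
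simplicial. The theorem falls short of the original conjecture, which is
the case $M=\N$. In rank one our method loses a constant factor.

The inequalities are consequences of a statement about inclusion. An
\emph{atom}, or minimal generator, of $S$ is a nonzero element that is
not a sum of two nonzero elements of $S$. The \emph{shadow} of a family
$\cF\subseteq\cS_g(M)$ is
\[
 \partial\cF=\{S\setminus\{w\}:S\in\cF,\ w\text{ an atom of }S\}
 \subseteq\cS_{g+1}(M).
\]
Let $\gamma_d$ be the largest number such that
$|\partial\cF|\ge\gamma_d|\cF|$ for all $M$ of rank $d$, all $g\ge0$
and all $\cF\subseteq\cS_g(M)$.

\begin{theorem}\label{thm:shadow}
One has $\gamma_d\ge1/13$ for every $d\ge1$, and
\[
 \gamma_d\ge\frac{147}{145}\quad(d\ge16),\qquad
 \gamma_d\ge\frac{150}{91}\quad(d\ge28),\qquad
 \gamma_d\ge\frac{72}{35}\quad(d\ge36).
\]
As $d\to\infty$, $(1-o(1))\,d/(4\log d)\le\gamma_d\le d$.
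\end{theorem}

\begin{corollary}\label{cor:matching}
If $M$ has rank at least $16$, then for every $g\ge0$ there is an
injection $\cS_g(M)\to\cS_{g+1}(M)$ that deletes one atom from each
source. Hence the cofinite submonoids of $M$ can be partitioned into
infinite saturated chains.
\end{corollary}

The proof uses two kinds of deletion. The first removes the least
nonzero element of $S$ on one of $p$ chosen extreme rays. Two such
deletions can give the same target only if one of the sources has a
\emph{rival}. Roughly, this is a small gap $y$ on a chosen ray for which
$y+t\in S$ for all $t$ in a prescribed list of elements of $S$.
Section~\ref{sec:partial} shows that sources with fewer than $r$ rivals
expand by a factor $p/r$. The other sources are called exceptional.

The second kind of deletion removes one of the sums $y+t$. A rival
supplies several atoms of this form, but the resulting targets may have
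many other parents, coming from gaps that are almost rivals. Those gaps
in turn supply further atoms. Sections~\ref{sec:weights}
and~\ref{sec:compensation} balance the two effects by weights whose sums
telescope. Under one numerical condition on a parameter $s\ge1$, the
exceptional sources then expand by a factor $s^2/(4s+4)$. Together the
two estimates give
\begin{equation}\label{eq:master}
 |\cF|\le\Bigl(\frac rp+\frac{4(s+1)}{s^2}\Bigr)|\partial\cF|.
\end{equation}
Section~\ref{sec:final} chooses the parameters. It also treats counts
with a prescribed multiplicity, and gives a criterion that applies to
some semigroups of rank as low as three.

For $M=\N$, Zhai proved that $n_g$ is asymptotic to a constant times
$\varphi^g$, where $\varphi$ is the golden ratio~\cite{Zhai}, and Zhu
obtained an exponentially smaller error term~\cite{Zhu}. Eliahou and
Fromentin proved the Fibonacci inequality for semigroups of depth at
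most three~\cite{EF}. Liu recently proved $n_{g+1}(\N)\ge n_g(\N)$ for
every $g$, with computer assistance~\cite{Liu}. That paper is our
starting point, and we follow its division of the sources into those
handled by a simple map and an exceptional remainder. Liu accommodates
the remainder by counting unused Kunz words of low depth, and asks for a
structural replacement of that step. In rank at least $16$,
Corollary~\ref{cor:matching} shows that deleting one atom suffices,
although the atom is chosen by Hall's theorem and not by a formula.

Monotonicity for the subsemigroups of an arbitrary numerical semigroup
is proposed in~\cite[Conjecture~9]{Rvar}. The rank-one case of
Theorem~\ref{thm:shadow} proves it up to the factor $13$, uniformly in
the ambient semigroup. Deletion of the multiplicity is familiar as one
half of the ordinarization transform~\cite{BrasOrd}, and our final double
count is the usual fractional form of the local LYM argument. The rivals
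and their weights appear to be new. Table~\ref{tab:notation} lists the
notation.

\begin{table}[ht]
\centering
\caption{The main objects of the proof.}\label{tab:notation}
\begin{tabular}{@{}lp{.72\linewidth}@{}}
\toprule
Notation & Meaning\\
\midrule
$\rho_1,\dots,\rho_p$ & Chosen extreme rays of a face $F$\\
$v_1,\dots,v_h$ & Chosen atoms of the image of $M$ modulo the span of $F$\\
$a_{i0}<a_{i1}<\cdots$ & Nonzero elements of $S$ on $\rho_i$\\
$b_{ik}$ & A least element of $S$ above $v_k$, for an order adapted to $\rho_i$\\
$Y_i$ & Nonzero elements of $M$ on $\rho_i$ below $a_{i0}$\\
$\cE_g$ & Genus-$g$ submonoids with at least $r$ rivals\\
$\omega_S(w)$, $\Omega(S)$ & Weight of the tests with sum $w$; weight of all failed tests\\
\bottomrule
\end{tabular}
\end{table}

\section{Deletion on a ray and its exceptional sources}\label{sec:partial}

In this section we define the tests and the rivals, and bound the number
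of sources with few rivals.

Fix $M$, and let $C$ be the real cone that it generates. This is a
pointed rational polyhedral cone. Choose an integral linear form $\ell$
that is positive on $C\setminus\{0\}$. We order the points of any ray of
$C$ by $\ell$. Recall that if a sum of two points of $C$ lies in a face,
then both summands lie in that face.

\begin{lemma}\label{lem:finite}
Each $\cS_g(M)$ is finite, and each of its members has finitely many
atoms.
\end{lemma}
\begin{proof}
Let $L$ be the maximum of $\ell$ on a finite generating set of $M$. Take
$S\in\cS_g(M)$ and $x\in M$ with $\ell(x)\ge(2g+2)L$. Then $x$ is a sum
of at least $2g+2$ nonzero generators. The partial sums give $2g+1$
decompositions $x=u+v$ in $M\setminus\{0\}$, with distinct $u$ and hence
distinct $v$. At most $2g$ of them involve a gap of $S$. Thus $x$ belongs
to $S$ and is not an atom. Only finitely many elements of $M$ satisfy
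$\ell(x)<(2g+2)L$.
\end{proof}

Fix a nonzero face $F$ of $C$ and distinct extreme rays
$\rho_1,\dots,\rho_p$ of $F$, where $p\ge1$. They are also extreme rays
of $C$, so each contains a nonzero element of $M$. For each $i$ choose an
integral linear form $\sigma_i$ that is nonnegative on $C$ and vanishes
there exactly on $\rho_i$.

Let $\pi$ be the projection modulo the linear span of $F$. Since $F$ is
a face, the finitely generated monoid $\pi(M)$ has no nonzero invertible
element. It is therefore generated by its atoms, and it has at least
$\operatorname{rank}M-\dim F$ of them. Fix distinct atoms $v_1,\dots,v_h$
of $\pi(M)$. We allow $h=0$.

Now let $S$ be a cofinite submonoid of $M$. List its nonzero elements on
$\rho_i$ as
\[
 a_{i0}<a_{i1}<a_{i2}<\cdots,
\]
and put
\[
 Y_i=\{y\in M\cap\rho_i:0<y<a_{i0}\}.
\]
The element $a_{i0}$ is an atom of $S$, called its \emph{multiplicity} on
$\rho_i$. The set $Y_i$ is finite.

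The fiber $M\cap\pi^{-1}(v_k)$ is stable under addition of $M\cap F$, so
it is infinite and meets $S$. Let $b_{ik}$ be the element of
$S\cap\pi^{-1}(v_k)$ for which the pair $(\sigma_i,\ell)$ is
lexicographically least. There are only finitely many ties, and we break
them by a fixed total order of $M$, independent of $S$.

\begin{definition}
Let $y\in Y_i$. Its \emph{axial tests} are the pairs $(y,a_{ij})$ with
$j\ge1$. Its \emph{transverse tests} are the pairs $(y,b_{ik})$ with
$1\le k\le h$. The test $(y,t)$ has \emph{input} $t$ and \emph{sum}
$y+t$. It is \emph{passed} if $y+t\in S$ and \emph{failed} otherwise. We
call $y$ a \emph{rival} of $S$ if it passes all its tests.
\end{definition}

No multiplicity $a_{i0}$ is the input or the sum of a test. Axial sums
lie in $F$, and transverse sums do not. The tests of a given $y$ have
distinct sums in $M$, so only finitely many of them fail.

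Fix an integer $r\ge1$, and let $\cE_g$ be the set of members of
$\cS_g(M)$ with at least $r$ rivals. For $\cF\subseteq\cS_g(M)$, let
$\partial^*\cF\subseteq\partial\cF$ consist of the submonoids
$S\setminus\{w\}$ for which $S\in\cF$ and $w$ is either one of the
$a_{i0}$ or an atom that is the sum of a test of $S$.

\begin{proposition}\label{prop:ordinary}
For every $\cF\subseteq\cS_g(M)$,
\[
 p\,|\cF\setminus\cE_g|\le r\,|\partial^*\cF|.
\]
\end{proposition}
\begin{proof}
Send each pair $(S,i)$, with $S\in\cF\setminus\cE_g$ and $1\le i\le p$,
to $S\setminus\{a_{i0}\}$. We show that every fiber has at most $r$
members.

Fix a target $T$. A pair in its fiber is determined by the deleted
element. Among these elements choose $x$ with $\ell(x)$ largest, and put
$S=T\cup\{x\}$. Let $y$ be any other deleted element, say on $\rho_i$.
Then $y$ is smaller than every nonzero element of $T\cap\rho_i$, and it
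is smaller than $x$ if $x\in\rho_i$. Hence $y$ belongs to the set $Y_i$
of $S$.

Every input $t$ of a test of $S$ lies in $T\setminus\{0\}$, because $x$
is a multiplicity of $S$. Since $T\cup\{y\}$ is a monoid and $y+t\ne y$,
we get $y+t\in T\subseteq S$. So $y$ is a rival of $S$. As $S$ has at
most $r-1$ rivals, the fiber has at most $r$ members.
\end{proof}

For example, take $M=\N$. The target $\{0,4,5,6,\dots\}$ arises by
deleting the multiplicity from $\{0,2,4,5,\dots\}$ and from
$\{0,3,4,5,\dots\}$, and $2$ is a rival of the second source.

\section{Weighted tests}\label{sec:weights}

For the exceptional sources we delete sums of passed tests. We first
show that few of these sums fail to be atoms, and then assign weights to
the tests.

\begin{lemma}\label{lem:atoms}
Let $S$ be a cofinite submonoid of $M$.
\begin{enumerate}
\item The sum of a passed transverse test is an atom of $S$, and it is
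not the input of any test.
\item For fixed $i$ and $j\ge1$, at most $\binom{j+1}{2}$ elements
$y\in Y_i$ are such that $y+a_{ij}$ lies in $S$ and is not an atom.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w=y+b_{ik}\in S$ with $y\in Y_i$, and suppose $w=u+v$ with
$u,v\in S$. Since $v_k$ is an atom of $\pi(M)$, we may assume that
$\pi(u)=v_k$. By the choice of $b_{ik}$,
\[
 \sigma_i(u)\ge\sigma_i(b_{ik})=\sigma_i(w).
\]
Thus $\sigma_i(v)=0$, so $v\in\rho_i$ and $\sigma_i(u)=\sigma_i(b_{ik})$.
The choice of $b_{ik}$ now gives $\ell(u)\ge\ell(b_{ik})$. Hence
$\ell(v)\le\ell(y)<\ell(a_{i0})$, which forces $v=0$. So $w$ is an atom.

The only inputs in $\pi^{-1}(v_k)$ are the elements $b_{i'k}$. For every
$i'$ we have $\sigma_{i'}(w)\ge\sigma_{i'}(b_{ik})$ and
$\ell(w)>\ell(b_{ik})$. Therefore $w\ne b_{i'k}$. This proves (1).

For (2), suppose $y+a_{ij}=u+v$ with $u,v\in S\setminus\{0\}$. Both
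summands lie on $\rho_i$ and exceed $y$, so both are smaller than
$a_{ij}$. There are $\binom{j+1}{2}$ unordered pairs, with repetition,
from $a_{i0},\dots,a_{i,j-1}$, and each pair determines $y$.
\end{proof}

Fix a real number $s\ge1$ and set
\[
 \lambda=\frac{s}{s+1},\qquad \theta=\frac\lambda2,\qquad
 \mu=\Bigl(\frac{s}{s+2}\Bigr)^2,\qquad \kappa=\frac{s^2}{4(s+1)}.
\]
These constants satisfy
\begin{equation}\label{eq:constants}
 \frac{\lambda}{1-\lambda}=s,\qquad
 \frac{\mu}{1-\mu}=\frac{\theta s}{2}=\kappa,\qquad
 1-\mu=\frac{4(s+1)}{(s+2)^2}.
\end{equation}

For $y\in Y_i$ and $j\ge0$, let $f_j(y)$ be the number of failed axial
tests $(y,a_{it})$ with $t>j$. Let the \emph{level} $\nu(y)$ be the
largest $k$ for which $(y,b_{ik})$ fails, with $\nu(y)=0$ if there is no
such $k$. Give the tests of $y$ the weights
\begin{equation}\label{eq:weights}
 \operatorname{wt}(y,a_{ij})=\tfrac12\mu^h\lambda^j\theta^{f_j(y)},
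 \qquad
 \operatorname{wt}(y,b_{ik})=
 \begin{cases}
  \mu^k\theta^{f_0(y)},&k\ge\nu(y),\\
  0,&k<\nu(y).
 \end{cases}
\end{equation}
A later transverse failure removes the weight of a transverse test
entirely, whereas an axial failure only multiplies weights by $\theta$.
The reason for the difference is that an axial sum is also an axial
input. Deleting it can erase a failure, and the factor $\theta$ limits
the effect.

For $w\in M$, let $\omega_S(w)$ be the total weight of the tests of $S$
with sum $w$. Let $A(y)$ be the total weight of the failed axial tests of
$y$. Define
\[
 \Omega(S)=\sum_{w\in M\setminus S}\omega_S(w),\qquad
 P(S)=\sum_{i=1}^p\sum_{y\in Y_i}
      \bigl(\mu^{\nu(y)}\theta^{f_0(y)}+A(y)\bigr).
\]
Thus $\Omega(S)$ is the weight of all failed tests. An element of
positive level contributes equally to $\Omega(S)$ and $P(S)$. An element
of level zero contributes $\theta^{f_0(y)}$ more to $P(S)$, and this
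excess equals $1$ for a rival. In particular,
\begin{equation}\label{eq:excess}
 \Omega(S)\le P(S)-r\qquad(S\in\cE_g).
\end{equation}

Put $\epsilon(w)=\theta$ for $w\in F$ and $\epsilon(w)=1$ otherwise.

\begin{lemma}[Balance identity]\label{lem:balance}
For every cofinite submonoid $S$,
\[
 \sum_{w\in S}\epsilon(w)\,\omega_S(w)=\kappa P(S).
\]
\end{lemma}
\begin{proof}
Fix $y\in Y_i$ and drop it from the notation. By~\eqref{eq:constants},
its passed transverse tests have total weight
\begin{equation}\label{eq:transverse}
 \sum_{k=\nu+1}^h\mu^k\theta^{f_0}=\kappa(\mu^\nu-\mu^h)\theta^{f_0}.
\end{equation}

For the axial tests put $u_j=\lambda^j\theta^{f_j}$. This sequence is
summable. If test $j$ is passed, then $f_{j-1}=f_j$ and
$u_{j-1}-u_j=u_j/s$. If it fails, then $f_{j-1}=f_j+1$ and
$u_{j-1}-u_j=-u_j/2$. Let $U^+$ and $U^-$ be the sums of $u_j$ over the
passed and the failed tests, respectively. Summing the differences over
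$j\ge1$ gives
\[
 \theta^{f_0}=\frac{U^+}{s}-\frac{U^-}{2}.
\]
Since $\theta s=2\kappa$ and $A=\frac12\mu^hU^-$, it follows that
\begin{equation}\label{eq:axial}
 \theta\cdot\tfrac12\mu^hU^+=\kappa\mu^h\theta^{f_0}+\kappa A.
\end{equation}
Add \eqref{eq:transverse} and~\eqref{eq:axial}, and sum over $y$.
\end{proof}

\begin{lemma}\label{lem:supply}
For every cofinite submonoid $S$,
\[
 \sum_{w\text{ an atom of }S}\epsilon(w)\,\omega_S(w)
 \ge\kappa\bigl(P(S)-p(s+1)^2\mu^h\bigr).
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:atoms}, the elements of $S$ that are not atoms
contribute at most
\[
 p\,\theta\cdot\tfrac12\mu^h\sum_{j\ge1}\binom{j+1}{2}\lambda^j
 =\frac{p\,\theta\mu^h}{2}\cdot\frac{\lambda}{(1-\lambda)^3}
 =p\,\kappa(s+1)^2\mu^h
\]
to the sum in Lemma~\ref{lem:balance}.
\end{proof}

The loss in Lemma~\ref{lem:supply} does not depend on $S$ or on its
genus, and it decays exponentially in $h$. This is why the argument
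reaches every genus once the rank is large.

\section{Compensation for the exceptional sources}\label{sec:compensation}

Each target $T$ will divide one unit among its gaps $w$, in proportion to
$\omega_T(w)$. We show that every exceptional source collects at least
$\kappa$ in this way. From now on assume that
\begin{equation}\label{eq:condition}
 r\ge\frac p4(s+1)(s+2)^2\mu^h.
\end{equation}
Multiplying by $1-\mu$ and by $\mu$, and using $s(s+1)\ge2$ in the second
case, we obtain
\begin{equation}\label{eq:two-consequences}
 (1-\mu)r\ge p(s+1)^2\mu^h,\qquad \mu r\ge\tfrac12s\mu^h.
\end{equation}
For $S\in\cE_g$ put
\[
 Q(S)=P(S)-(1-\mu)r.
\]
By~\eqref{eq:excess}, $Q(S)\ge\Omega(S)+\mu r>0$.

\begin{lemma}\label{lem:deletion}
Let $S\in\cE_g$, let $w$ be an atom of $S$ that is the sum of a test,
and put $T=S\setminus\{w\}$. Then
\[
 \omega_T(w)\ge\omega_S(w),\qquad \Omega(T)\le\frac{Q(S)}{\epsilon(w)}.
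\]
\end{lemma}
\begin{proof}
The multiplicities $a_{i0}$, and hence the sets $Y_i$, are the same for
$S$ and $T$.

\smallskip\noindent\emph{Transverse deletion.}
Suppose $w\notin F$. By Lemma~\ref{lem:atoms}(1), $S$ and $T$ have the
same tests. The axial tests have the same outcomes, so $f_j(y)$ and
$A(y)$ do not change. Each $y$ has at most one test with sum $w$. If this
test is $(y,b_{ik})$ and has positive weight in $S$, then $k>\nu(y)$. The
level of $y$ in $T$ is then $k$, and the test keeps its weight. This
gives the first inequality.

No level decreases. Hence the contribution of each $y$ to $\Omega(T)$ is
at most its contribution to $P(S)$. A rival of $S$ contributes $1$ to
$P(S)$ and at most $\mu$ to $\Omega(T)$. There are at least $r$ rivals,
so $\Omega(T)\le P(S)-(1-\mu)r=Q(S)$.

\smallskip\noindent\emph{Axial deletion.}
Suppose $w\in\rho_i$. The elements $b_{i'k}$ and all levels are
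unchanged, and so are the tests belonging to the other rays. For
$y\in Y_i$, the tests in $T$ are those in $S$ except $(y,w)$. Such a test
fails in $T$ exactly when it fails in $S$ or has sum $w$.

We compare the weights~\eqref{eq:weights} of a test in $S$ and in $T$.
For an axial input larger than $w$, the index $j$ drops by one and the
number of later failures is unchanged. Its weight is multiplied by
$1/\lambda\le1/\theta$. For an axial input smaller than $w$, or a
transverse input, the index is unchanged and the exponent of $\theta$
drops by at most one. So every weight is multiplied by at most
$1/\theta$, and
\[
 \Omega(T)\le\frac{\Omega(S)+\omega_S(w)}{\theta}.
\]
For each $j$ at most one $y$ satisfies $y+a_{ij}=w$. Therefore,
by~\eqref{eq:two-consequences},
\[
 \omega_S(w)\le\tfrac12\mu^h\sum_{j\ge1}\lambda^j
 =\tfrac12s\mu^h\le\mu r.
\]
This gives $\Omega(T)\le Q(S)/\theta$.

Finally, a test with sum $w$ has an input smaller than $w$, so it keeps
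its index. The later axial tests of the same $y$ have sums larger than
$w$, so none of them newly fails. Its weight therefore does not decrease,
and $\omega_T(w)\ge\omega_S(w)$.
\end{proof}

\begin{proposition}\label{prop:exceptional}
If~\eqref{eq:condition} holds, then for every $\cF\subseteq\cS_g(M)$,
\[
 \kappa\,|\cF\cap\cE_g|\le|\partial^*\cF|.
\]
\end{proposition}
\begin{proof}
Consider the pairs $(S,w)$ in which $S\in\cF\cap\cE_g$ and $w$ is an atom
of $S$ with $\omega_S(w)>0$. Put $T=S\setminus\{w\}$, and give the pair
the mass $\omega_T(w)/\Omega(T)$. The denominator is positive, since
$\Omega(T)\ge\omega_T(w)\ge\omega_S(w)$.

For a fixed target $T\in\partial^*\cF$, distinct pairs have distinct gaps
$w$ of $T$. Their total mass is therefore at most $1$. For a fixed source
$S$, Lemmas~\ref{lem:deletion} and~\ref{lem:supply} bound the total mass
below by
\[
 \frac1{Q(S)}\sum_{w\text{ an atom of }S}\epsilon(w)\,\omega_S(w)
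 \ge\kappa\,\frac{P(S)-p(s+1)^2\mu^h}{Q(S)}.
\]
By~\eqref{eq:two-consequences}, the right side is at least $\kappa$.
Summing the masses by source and by target proves the claim.
\end{proof}

\section{The final genus comparison}\label{sec:final}

Adding Propositions~\ref{prop:ordinary} and~\ref{prop:exceptional} gives
the precise form of~\eqref{eq:master}.

\begin{proposition}\label{prop:master}
Suppose that the cone of $M$ has a face $F$ with at least $p\ge1$ extreme
rays, and that the image of $M$ modulo the span of $F$ has at least
$h\ge0$ atoms. Let $s\ge1$ be real, and let $r$ be an integer with
\[
 r\ge\frac p4(s+1)(s+2)^2\Bigl(\frac{s}{s+2}\Bigr)^{2h}.
\]
Then for every $g\ge0$ and every $\cF\subseteq\cS_g(M)$,
\[
 |\cF|\le q\,|\partial^*\cF|\le q\,|\partial\cF|,
 \qquad q=\frac rp+\frac{4(s+1)}{s^2}.
\]
A suitable face exists whenever $M$ has rank at least $p+h$.
\end{proposition}
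\begin{proof}
Only the last assertion remains. Take any face of dimension $p$. It has
at least $p$ extreme rays, and the image of $M$ has rank at least $h$.
\end{proof}

Table~\ref{tab:parameters} lists five admissible choices. The first row
is immediate. For the others, the lower bounds on $\mu^{-h}$ follow from
\begin{align*}
 (81/49)^{13}&>1.65\cdot(1.65^4)^3>1.65\cdot7.4^3>660,\\
 (36/25)^{22}&=2^{11}\cdot1.0368^{11}>2048\cdot1.4>2800,\\
 (7/6)^{56}&=(823543/279936)^8>2.94^8>5500,\\
 (37/35)^{200}&=\bigl((37/35)^{10}\bigr)^{20}>1.7^{20}>40000.
\end{align*}

\begin{table}[ht]
\centering
\caption{Admissible parameters for Proposition~\ref{prop:master}.}
\label{tab:parameters}
\begin{tabular}{@{}rrrrrrr@{}}
\toprule
$p$ & $h$ & $s$ & $r$ & $\frac p4(s+1)(s+2)^2$ & $\mu^{-h}$ & $q$\\
\midrule
$1$ & $0$ & $1$ & $5$ & $9/2$ & $1$ & $13$\\
$3$ & $13$ & $7$ & $1$ & $486$ & $>660$ & $145/147$\\
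$6$ & $22$ & $10$ & $1$ & $2376$ & $>2800$ & $91/150$\\
$8$ & $28$ & $12$ & $1$ & $5096$ & $>5500$ & $35/72$\\
$2$ & $100$ & $35$ & $1$ & $24642$ & $>40000$ & $1513/2450$\\
\bottomrule
\end{tabular}
\end{table}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
The first four rows of Table~\ref{tab:parameters} give the explicit
bounds. For large $d$ take
\[
 p=\bigl\lceil d/\sqrt{\log d}\,\bigr\rceil,\qquad h=d-p,\qquad
 s=h/\log d,
\]
and let $r$ be the least admissible integer. From
$\log(1+x)\ge x-x^2/2$ we get
\[
 \mu^h\le\exp(-4h/s+4h/s^2)=O(d^{-4}).
\]
Hence $r/p\le1/p+O(s^3d^{-4})=o(d^{-1}\log d)$, and
$q=(4+o(1))\,d^{-1}\log d$. For the upper bound take $M=\N^d$ and
$\cF=\{M\}$, whose shadow has $d$ members.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:shadow} to $\cF=\cS_g(M)$. Since $n_0(M)=1$, all
the counts are positive, and (2) follows. If $d\ge28$, then
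\[
 n_g(M)+n_{g-1}(M)
 \le\Bigl(\frac{91}{150}+\frac{91^2}{150^2}\Bigr)n_{g+1}(M)
 =\frac{21931}{22500}\,n_{g+1}(M),
\]
which proves (1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matching}]
Hall's theorem~\cite{Hall} states that a finite bipartite graph has a
matching covering one side if every subset of that side has at least as
many neighbors as elements. By Lemma~\ref{lem:finite} and
Theorem~\ref{thm:shadow}, it applies to the deletion graph between
$\cS_g(M)$ and $\cS_{g+1}(M)$. The union of these matchings over all $g$
is the required partition into chains.
\end{proof}

Kaplan conjectured that the number of numerical semigroups of a fixed
multiplicity $m\ge2$ is nondecreasing in the genus~\cite{Kaplan}. Our
deletions can be kept away from a given ray, which proves the analogous
statement in large rank.

\begin{corollary}
Let $\rho$ be an extreme ray of the cone of $M$, and fix $m\in M\cap\rho$.
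Let $N_g$ count the members of $\cS_g(M)$ whose least nonzero element on
$\rho$ is $m$. If $M$ has rank at least $16$, then $N_{g+1}\ge N_g$ for
all $g\ge0$. If it has rank at least $28$, then $N_{g+1}\ge N_g+N_{g-1}$
for all $g\ge1$.
\end{corollary}
\begin{proof}
Some facet of the cone does not contain $\rho$. Choose the
$p$-dimensional face $F$ inside it. Every element deleted in forming
$\partial^*\cF$ is the sum of a nonzero point of some $\rho_i$ and a
point of $C$, so it does not lie on $\rho$. These deletions therefore
preserve $S\cap\rho$. Apply Proposition~\ref{prop:master} to the family
counted by $N_g$, with the second and third rows of
Table~\ref{tab:parameters}.
\end{proof}

Large rank is only one way to obtain many transverse tests.

\begin{corollary}
Suppose that the cone of $M$ has a face of dimension at least two such
that the image of $M$ modulo its span has at least $100$ atoms. Then
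$n_{g+1}(M)>n_g(M)+n_{g-1}(M)$ for every $g\ge1$.
\end{corollary}
\begin{proof}
In the last row of Table~\ref{tab:parameters} we have
$q<0.618<1/\varphi$, so $q+q^2<1$.
\end{proof}

For instance, this applies to the rank-three semigroup
$\N^2\times\Delta$ for every numerical semigroup $\Delta$ of embedding
dimension at least $100$.

\section{Concluding remarks}

The Fibonacci inequality for numerical semigroups is not proved here,
and the factor $1/13$ does not recover Liu's theorem. For $M=\N^d$ our
results leave monotonicity undecided for $2\le d\le15$, and the Fibonacci
inequality for $1\le d\le27$. We do not expect these thresholds to be
sharp. They come mainly from the factor $\theta$ in
Lemma~\ref{lem:deletion} and from the worst-case count in
Lemma~\ref{lem:atoms}(2).

The most natural question raised by Theorem~\ref{thm:shadow} is whether
$\gamma_1\ge1$. A positive answer would give an injection between
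numerical semigroups of successive genera that deletes one minimal
generator. Such an injection preserves containment in any fixed numerical
semigroup, so it would also prove the conjecture in~\cite{Rvar}.

\end{document}
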